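# Exact oscillating solitons in a forced nonlinear Schrödinger equation with the pseudo-Raman effect

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the nonlinear Schrödinger equation (NLSE) with a wind-gain term and a pseudo-stimulated-Raman-scattering (pseudo-SRS) term. Its oscillating solitons have so far been known from the method of moments and from finite-time simulations with absorbing boundaries. We prove that, for weak forcing, they exist as *exact*, exponentially localized solutions on the whole line, with an intensity that is strictly periodic in time. The modulation depth need not be small: it may take any value in a compact subinterval of $(0,1)$, outside an explicit resonant set whose measure vanishes with the forcing. The shape, period, and phase advance are found in closed form, with error bounds. These breathers escape the usual radiative decay because the convective gain localizes their radiation harmonics. We also prove that the stationary soliton is spectrally stable in the weighted norm appropriate to convective instability.

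**Keywords:** extended nonlinear Schrödinger equation, soliton, breather, induced scattering, wind pump, convective instability, method of moments

**PACS:** 05.45.Yv; 02.30.Jr; 42.65.Tg; 42.65.Dr

## I. Introduction

Solitons in optical media, fluids, and plasmas can sustain long-lived intrinsic oscillations [1]. In integrable models the oscillations may last indefinitely, as in the bound states of the nonlinear Schrödinger equation (NLSE) [2]. Without integrability, harmonics of the oscillation frequency usually fall into the continuous spectrum and carry energy away. This mechanism rules out small breathers in generic Klein-Gordon equations [3] and damps internal modes [4]. Exact breathers survive in lattices and in specially designed periodic media, where the harmonics avoid the spectrum [5]. In nonconservative media, they have been studied numerically for the damped-driven NLSE [6], and by experiments and perturbation theory for nonreciprocal metamaterials [7].

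An important nonconservative effect is stimulated Raman scattering (SRS). It shifts the soliton's spectrum, and the shift may be balanced by a gain slope [8]. Its spatial counterpart, the pseudo-SRS, arises from coupling to damped low-frequency waves [9]. Gromov and Malomed [10] combined it with wind forcing, which makes the zero background convectively unstable. Their moment equations predict a stationary soliton surrounded by a family of oscillating ones, in agreement with their simulations. Later works treated trapping potentials and localized pumps [11], as well as anti-diffusion gain [12], again by approximate and numerical methods. Such methods cannot decide whether the oscillations really persist, because the radiation they disregard is amplified without bound as it travels.

The objective of this work is to prove that the oscillating solitons of Ref. [10] correspond to exact localized solutions, defined for all times and with finite modulation depth. We are not aware of an earlier result of this kind for the present model or its relatives. The proof uses three known tools: the Neishtadt-MacKay iteration for slow manifolds [13], the intertwining of the linearized and free NLSEs [14], and exponential weights with the counting of spatial exponents [15]. The new step is the inversion of the time-periodic linearized equation. It rests on the observation that the oscillating soliton acts on long waves, on average, as a *repulsive* barrier.

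The model is formulated in Section II. Exact oscillating solitons are constructed in Section III, and the stability of the stationary one is established in Section IV. Section V concludes the paper.

## II. The basic equation and moment relations

The model of Ref. [10] is

$$2iU_\tau=U_{\xi\xi}+\beta U_\xi+2|U|^2U-\mu U(|U|^2)_\xi ,\qquad \beta,\mu>0. \tag{1}$$

We set $A_*^2=5\beta/(4\mu)$, $x=A_*\xi$, $t=A_*^2\tau/2$, and $U=A_*\bar u$, where the bar denotes complex conjugation. This leaves the single parameter $\varepsilon=\sqrt{4\beta\mu/5}$:

$$\mathcal E(u)\equiv\mathcal P_0u+2|u|^2u-\tfrac54\varepsilon u(|u|^2)_x=0,\qquad \mathcal P_0=i\partial_t+\partial_x^2+\varepsilon\partial_x . \tag{2}$$

Equation (2) is invariant under the reversal $u(x,t)\to\bar u(x,-t)$. Functions unchanged by it are called *reversible*.

A small-amplitude harmonic $\exp(i\omega t+\gamma x)$ obeys $\gamma^2+\varepsilon\gamma=\omega$. At $\varepsilon=0$, harmonics with $\omega<0$ are nondecaying radiation. At $\varepsilon>0$, *both* of their exponents have negative real parts. One may therefore try to cancel the radiation emitted to the left by a wave incident from the right, which is itself localized. This remark only motivates the construction given below.

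The method of moments uses the ansatz

$$u=Q(y)e^{i\vartheta},\qquad Q=A\,\mathrm{sech}(Ay),\qquad y=x-X,\qquad \vartheta=\varphi+ky . \tag{3}$$

The evolution equations of Ref. [10], supplemented by the one for the phase, read

$$\dot A=-2\varepsilon kA,\qquad \dot k=\tfrac23\varepsilon A^2(A^2-1),\qquad \dot X=2k,\qquad \dot\varphi=A^2+k^2 . \tag{4}$$

They are rederived, with error bounds, in Section III C.

## III. Analytical results for oscillating solitons

### A. Dynamics of moments and the main result

System (4) conserves $m^2=6k^2+(A^2-1)^2$. Its closed orbits have $0<m<1$, and $A^2$ oscillates on them between $1-m$ and $1+m$. In terms of $s=\varepsilon t$, the quantity $A^{-2}$ obeys the linear equation $(A^{-2})_{ss}=\frac83[1-(1-m^2)A^{-2}]$. Hence

$$A_0^2=\frac{1-m^2}{1-m\cos\nu s},\quad k_0=\frac{m\nu\sin\nu s}{4(1-m\cos\nu s)},\quad X_0=-\frac{\ln A_0}{\varepsilon},\quad \nu^2=\frac83(1-m^2), \tag{5}$$

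and $\varphi_0=\int_0^t(A_0^2+k_0^2)\,dt$. The period and the phase advance per period are

$$T_0=\frac{2\pi}{\varepsilon\nu},\qquad \Theta_0=\frac{\pi}{2\sqrt6\,\varepsilon}\left(7-\sqrt{1-m^2}\right). \tag{6}$$

Let $u_0$ denote ansatz (3) with these parameters.

**Theorem 1.** *For every compact interval $I\subset(0,1)$ there are constants $\varepsilon_0,c,C>0$ with the following property. If $0<\varepsilon<\varepsilon_0$, $m\in I$, and*

$$\mathrm{dist}(\Theta_0,2\pi\mathbb Z)\ge\varepsilon^{1/32}, \tag{7}$$

*then Eq. (2) has a classical solution, defined for all real $x$ and $t$, such that*

$$u(x,t+T)=e^{i\Theta}u(x,t),\qquad |T-T_0|+|\Theta-\Theta_0|\le C\varepsilon , \tag{8}$$

$$|u-u_0|\le C\varepsilon e^{-c|x-X_0|}+e^{-c/\varepsilon}e^{-\varepsilon|x|/4}\qquad (|t|\le T). \tag{9}$$

The derivative $d\Theta_0/dm$ is of exact order $1/\varepsilon$ on $I$. Thus condition (7) removes a set of measure $O(\varepsilon^{1/32})$, and every $m\in I$ lies within $O(\varepsilon^{33/32})$ of an admissible value.

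The rest of this section proves the theorem. Throughout, $\varepsilon$ is small, the constants $c,C$ depend only on $I$, and $\Lambda$ stands for any quantity bounded by $\exp(C\varepsilon^{-2/3})$. Operators are linear over the reals, and we write $v=v_1+iv_2$.

### B. Linearization about the NLSE soliton

Define

$$M=A^2-\partial_y^2,\quad L_-=M-2Q^2,\quad L_+=M-6Q^2,\quad \mathcal Hv=L_-v_2-iL_+v_1 .$$

The neutral modes $e_1=Q_A$, $e_2=iyQ$, $e_3=-Q_y$, $e_4=iQ$ are biorthogonal to the functionals

$$\ell_1v=\int Qv_1,\quad \ell_2v=-\frac1A\int Q_yv_2,\quad \ell_3v=\frac1A\int yQv_1,\quad \ell_4v=\int Q_Av_2 .$$

With $\Gamma=A\tanh(Ay)$, let $W_1=(\partial_y-\Gamma)^2$ and $W_2=\partial_y^2-2\Gamma\partial_y+A^2$. These operators satisfy the known intertwining relations [14]

$$L_+W_1=W_2M,\qquad L_-W_2=W_1M,\qquad W_1^*W_2=W_2^*W_1=M^2, \tag{10}$$

where the asterisk denotes the formal adjoint. They are checked by applying both sides to $e^{\kappa y}$. The kernel of $W_1^*$ is spanned by $Q,yQ$, and that of $W_2^*$ by $Q_y,Q_A$.

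Put $Wv=W_1v_1+iW_2v_2$ and $\tilde Wv=W_2^*v_1+iW_1^*v_2$. Then $\tilde WW=M^2$, $\ell_jW=0$, and the kernel of $\tilde W$ is spanned by the $e_j$. Consequently,

$$\mathcal HW=-WiM,\qquad P\equiv1-\sum_je_j\ell_j=WM^{-2}\tilde W . \tag{11}$$

In particular, $\mathcal S=WiM^{-3}\tilde W$ satisfies $\mathcal H\mathcal S=P$ and gains two derivatives.

### C. An exponentially accurate approximation

Let $\mathbf a=(A,k,X,\varphi)$. We refine ansatz (3) to

$$\mathcal U(\mathbf a)=e^{i\vartheta}q,\qquad q=Q+\varepsilon r(y;A,k),$$

and let the parameters evolve according to

$$\dot{\mathbf a}=\mathbf V\equiv\left(\varepsilon F_1,\ \varepsilon F_2,\ 2k+\varepsilon F_3,\ A^2+k^2+\varepsilon kF_3+\varepsilon F_4\right), \tag{12}$$

with real $F_j(A,k)$. For any $v(y,t)$ one has $\mathcal P_0(e^{i\vartheta}v)=ie^{i\vartheta}\mathcal A_0v$, where

$$\mathcal A_0=\partial_t+iM+\varepsilon\mathcal C,\qquad \mathcal C=iF_2y-(F_3+i)\partial_y+iF_4+k .$$

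The residual of the refined ansatz in Eq. (2) is therefore

$$\mathcal R(\mathbf a)=i\varepsilon e^{i\vartheta}\Big[\sum_jF_je_j-\mathcal Hr-g+\varepsilon\mathcal M\Big], \tag{13}$$

with $g=i(1-\frac52Q^2)Q_y-kQ$ and

$$\mathcal M=F_1r_A+F_2r_k+\mathcal Cr-2i(2Q|r|^2+Qr^2+\varepsilon|r|^2r)+\frac{5i}{4\varepsilon}\left[q(|q|^2)_y-Q(Q^2)_y\right].$$

Note that $\mathcal M$ is a polynomial in $\varepsilon$. Given a function $f(y;A,k)$, we choose

$$F_j=\ell_j(g-f),\qquad r=\mathcal S(f-g). \tag{14}$$

The bracket in Eq. (13) then equals $\varepsilon\mathcal M[f]-f$. Accordingly, we iterate $f_{n+1}=\varepsilon\mathcal M[f_n]$, starting from $f_0=0$.

Take a rectangle in the half-plane $A>0$, symmetric in $k$, whose interior contains all orbits with $m\in I$. For $1\le\theta\le5$, let $K_\theta$ be its complex neighborhood of radius $\theta b$. The constant $b>0$ is chosen so that $\mathrm{Re}\,A>10b$ on $K_5$. Real and imaginary parts of all functions are continued analytically in $(A,k)$ separately, and are measured by

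$$\|f\|_\theta=\sup_{K_\theta}\sum_{l=0}^4\|e^{\theta b|y|}\partial_y^lf\|_{L^2}.$$

By Eq. (14), $F_j$, $r$, $r_y$, and $r_{yy}$ are bounded affine functions of $f$ in these norms. Products are bounded as well. The only losses come from $r_A$, $r_k$, and $yr$, which enter $\mathcal M$ linearly. Each costs a factor $C/(\theta-\theta')$ on passing to $\theta'<\theta$, by Cauchy's estimate or by the change of weight. Thus, on the unit ball,

$$\|\mathcal M[f]-\mathcal M[\tilde f]\|_{\theta'}\le\frac{C_1}{\theta-\theta'}\|f-\tilde f\|_\theta .$$

It follows that $\|f_1\|_4\le C\varepsilon$ and $\|f_2-f_1\|_3\le C\varepsilon^2$. With $N=\lfloor1/(2C_1\varepsilon)\rfloor$, induction gives

$$\|f_{n+2}-f_{n+1}\|_{3-n/N}\le C\varepsilon^22^{-n},\qquad 0\le n\le N .$$

We fix $f=f_{N+1}$. Then $f=f_1+O(\varepsilon^2)$, and $\mathcal R$ and its derivative $\mathcal R_{\mathbf a}$ are $O(e^{-c/\varepsilon})$ in $H^3$ with weight $e^{b|y|}$.

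Two symmetries sharpen this result. First, let $v^\sharp(y)=\bar v(-y)$. Since $g^\sharp=g$, we have $\ell_3g=\ell_4g=0$, and $r^\sharp=-r$ at $f=0$. Term by term, $\mathcal M^\sharp=-\mathcal M$ at $f=0$, $\varepsilon=0$, so that $\ell_{1,2}f_1=O(\varepsilon^2)$. Evaluating $\ell_{1,2}g$, we obtain

$$F_1=-2kA+O(\varepsilon^2),\qquad F_2=\tfrac23A^2(A^2-1)+O(\varepsilon^2),\qquad F_{3,4}=O(\varepsilon). \tag{15}$$

The same bounds hold for derivatives in $(A,k)$.

Second, the iteration preserves the property $f(y;A,-k)=-\bar f(y;A,k)$. Hence $F_{1,3}$ are odd in $k$, $F_{2,4}$ are even, and $r(y;A,-k)=\bar r(y;A,k)$.

Now solve Eq. (12) with the initial values of solution (5). By Eq. (15), the trajectory crosses $k=0$ again, transversally, at a time $T/2=T_0/2+O(\varepsilon)$. By the second symmetry, $A,k,X$ are $T$-periodic, $A$ and $X$ are even in $t$, and $k$ and $\varphi$ are odd. For $|t|\le T$,

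$$A-A_0,\ k-k_0=O(\varepsilon^2),\qquad X-X_0,\ \varphi-\varphi_0=O(\varepsilon). \tag{16}$$

The approximate solution $u_{\rm ap}=\mathcal U(\mathbf a(t))$ is reversible and satisfies

$$w(x,t+T)=e^{i\Theta_1}w(x,t),\qquad \Theta_1=\varphi(T)=\Theta_0+O(\varepsilon). \tag{17}$$

Below, all fields in the laboratory frame obey Eq. (17), and norms in $t$ are taken over one period.

### D. Free small-amplitude waves

Functions obeying Eq. (17) expand in harmonics $e^{i\omega_nt}$, with $\omega_n=(\Theta_1+2\pi n)/T$. Condition (7) implies

$$|\omega_n|\ge4\eta_0^2,\qquad \eta_0\equiv\left(\frac{\varepsilon^{1/32}}{8T}\right)^{1/2}\asymp\varepsilon^{33/64}. \tag{18}$$

For $-\varepsilon/4\le\gamma\le\eta_0$, the symbol of $e^{-\gamma x}\mathcal P_0e^{\gamma x}$ satisfies

$$\left|\gamma^2+\varepsilon\gamma-\omega_n-p^2+ip(2\gamma+\varepsilon)\right|\ge\tfrac16(2\gamma+\varepsilon)(\eta_0+|p|). \tag{19}$$

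To see this, use the real part for $|p|\le\eta_0$ and the imaginary part otherwise. Thus $\mathcal P_0$ has an inverse $G$ in each of these weighted spaces. No characteristic root has its real part in this range of $\gamma$, so the Green's function is the same for all of them.

Let $\varpi=e^{\varepsilon x/4}+e^{-\eta_0x}$. Let $\mathcal Y$ be the space of reversible functions with finite norm $\|\varpi h\|_{L^2_tH^3_x}$. Then

$$\|\varpi Gh\|_{L^2_tH^4_x}+\|\varpi Gh\|_{C_tH^3_x}\le C\varepsilon^{-2}\|h\|_{\mathcal Y}. \tag{20}$$

The first bound follows from Eq. (19). For the second, apply Duhamel's formula for the unitary group $e^{it\partial_x^2}$ to $e^{-\gamma x}Gh$, and average over the initial time in a unit interval.

### E. Waves crossed by the soliton

The linearization $\mathcal E'$ of Eq. (2) about $u_{\rm ap}$ has the form

$$\mathcal E'(e^{i\vartheta}v)=ie^{i\vartheta}\mathcal Av,\qquad \mathcal A=\partial_t-\mathcal H+\varepsilon\mathcal C+\varepsilon\mathcal K .$$

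Here $\mathcal K$ is a first-order differential operator with coefficients $O(e^{-b|y|})$. We will show that, apart from the neutral modes, $\mathcal E'$ reduces to $\mathcal P_0-Z$, where

$$Z(x,t)=2\dot\alpha\tanh\frac yL,\qquad \alpha=\arctan\frac{\dot X}{2A},\qquad L=\varepsilon^{-3/8}. \tag{21}$$

Physically, $Z$ accounts for the varying phase shift that the soliton imprints on a wave at rest. We first invert this model operator.

*The sign of the average potential.* Integration by parts gives

$$Z_{\rm av}(x)\equiv\frac1T\int_0^TZ\,dt=\frac2{TL}\int_0^T\alpha\dot X\,\mathrm{sech}^2\frac{x-X}L\,dt\ \ge0, \tag{22}$$

because $\alpha\dot X\ge0$. Moreover, $Z_{\rm av}\le C\varepsilon$ and $\int Z_{\rm av}\,dx\le C$. The sign in Eq. (22) allows us to define a Carleman-type weight,

$$\eta(x)=\sqrt{\eta_0^2+Z_{\rm av}(x)},\qquad \|z\|_\eta=\Big\|z\exp\Big(-\int_0^x\eta\Big)\Big\|_{L^2_{t,x}} .$$

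We have $\eta_0\le\eta\le C\sqrt\varepsilon$ and $\int(\eta-\eta_0)\,dx\le C/\eta_0$. Hence this weight differs from $e^{-\eta_0x}$ by at most a factor $\Lambda$. For a $T$-periodic field $z(y,t)$ in the moving frame, we put $D=-i\partial_y$ and

$$[z]=\|z\|_\eta+\varepsilon^{-1/2}\|(D+k)z\|_\eta .$$

*Inversion of the model operator.* We claim that $\mathcal A_0+iZ$ is invertible, with

$$[z]\le C\varepsilon^{-67/64}\,\|(\mathcal A_0+iZ)z\|_\eta . \tag{23}$$

Set

$$e^{i\vartheta}z=e^\Xi\zeta,\qquad \Xi=\int_0^x\eta\,dx-i\Phi,\qquad \Phi=\int_0^t(Z-Z_{\rm av})\,dt .$$

The function $\Phi$ is real and $T$-periodic. A direct calculation gives

$$e^{-\Xi}(\mathcal P_0-Z)e^\Xi=\left(i\partial_t+\partial_x^2+2\eta\partial_x+\eta_0^2\right)+\mathcal D, \tag{24}$$

$$\mathcal D=(\varepsilon-2i\Phi_x)\partial_x+\eta_x-i\Phi_{xx}-2i\eta\Phi_x-\Phi_x^2+\varepsilon\Xi_x .$$

The barrier has canceled from the leading part.

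The function $\varepsilon X_0=-\ln A_0(s)$ has only nondegenerate critical points, uniformly for $m\in I$. So the set of $s$ in a period for which it lies in a given interval of length $\delta$ has measure at most $C\sqrt\delta$. Together with Eq. (16), this yields

$$\int_0^T|\partial_x^lZ|\,dt\le CL^{-l}\sqrt{\varepsilon L},\qquad l=1,2 .$$

Therefore $|\Phi_x|\le C\varepsilon^{11/16}$, $|\Phi_{xx}|\le C\varepsilon^{17/16}$, and $|\eta_x|\le C\varepsilon^{27/16}/\eta_0\le C\varepsilon^{17/16}$. It follows that $[z]$ is equivalent to $\|\zeta\|+\varepsilon^{-1/2}\|\zeta_x\|$ in unweighted $L^2$ norms, and that

$$\|\mathcal D\zeta\|\le C\varepsilon^{17/16}[z]. \tag{25}$$

On each harmonic, the leading part of Eq. (24) produces the equation

$$\zeta''+2\eta\zeta'+(\eta_0^2-\omega_n)\zeta=h .$$

Multiplying by $\bar\zeta'$, integrating, and taking the real part gives $\|\zeta'\|\le\|h\|/(2\eta_0)$. Multiplying by $\bar\zeta$ and using Eq. (18) gives

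$$3\eta_0^2\|\zeta\|^2\le\|\zeta'\|^2+\left(C\sqrt\varepsilon\|\zeta'\|+\|h\|\right)\|\zeta\| .$$

Thus

$$\|\zeta\|+\varepsilon^{-1/2}\|\zeta'\|\le C\sqrt\varepsilon\,\eta_0^{-3}\|h\|\le C\varepsilon^{-67/64}\|h\| .$$

These bounds also hold along the linear homotopy from $\eta_0$ to $\eta(x)$, so solvability follows from the constant-coefficient case. Since $17/16>67/64$, a Neumann series absorbs the remainder (25). This proves Eq. (23).

*Reduction to the model operator.* Let $J=WM^{-1}$ and $\tilde J=M^{-1}\tilde W$, so that $J\tilde J=P$. Explicitly,

$$J=\sum_\pm\chi_\pm\,j_\pm(D)-2Q^2\,\mathrm{Re}\,M^{-1},\qquad \chi_\pm=\frac{1\pm\tanh Ay}2,\qquad j_\pm(p)=\frac{A\mp ip}{A\pm ip}.$$

We claim that

$$\mathcal AJz=J(\mathcal A_0+iZ)z+\mathcal Bz,\qquad \|\mathcal Bz\|_\eta\le C\varepsilon^{17/16}[z]. \tag{26}$$

Call a term *negligible* if its $\eta$-norm is $O(\varepsilon^{1/16})[z]$. Two kinds of terms are negligible.

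(a) The term $e^{-|y|/L}z$. Apply the inequality $\|\phi\|_\infty^2\le\|\phi\|\|\phi_x\|$ at each time to the weighted laboratory-frame field. It bounds this term by $CL^{1/2}\varepsilon^{1/4}[z]=C\varepsilon^{1/16}[z]$.

(b) The term $j(D)z-j(-k)z$, where $j(p)$ is rational, has poles only at $\pm iA$, and grows at most linearly. It equals $\tilde j(D)(D+k)z$ with a bounded rational $\tilde j$. The operator $\tilde j(D)$ is a constant plus a convolution with a kernel $O(e^{-A|y|/2})$. It is bounded in $\|\cdot\|_\eta$, because $\eta\le C\sqrt\varepsilon$.

By Eq. (11),

$$\mathcal AJ-J\mathcal A_0=\varepsilon\left(F_1\partial_AJ+\mathcal CJ-J\mathcal C+\mathcal KJ\right).$$

Move every factor $y$ to the left by means of $yj(D)-j(D)y=ij'(D)$. All terms with an exponentially localized coefficient are negligible, by (b) followed by (a). What remains in the parentheses is

$$\sum_\pm\chi_\pm\left(F_1\partial_Aj_\pm-F_2\,\partial_pj_\pm\right)(D).$$

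By (b), we may set $D=-k$ here. Since $j_\pm=\exp[\mp2i\arctan(p/A)]$, the result is

$$2i\left(\frac{d}{ds}\arctan\frac kA\right)\sum_\pm\pm\chi_\pm\,j_\pm(-k).$$

The operator $\varepsilon^{-1}JiZ$ reduces to the same expression. Indeed, the argument of (b) applies to $z\tanh(y/L)$ with an extra error $O(1/L)[z]$. Also, $\chi_\pm\,(\tanh(y/L)\mp1)=O(e^{-|y|/L})$, and the $s$-derivatives of $\alpha$ and $\arctan(k/A)$ differ by $O(\varepsilon^2)$. This proves Eq. (26).

### F. The soliton solution

We now solve the linear problem

$$\mathcal E'w-\lambda u_{\rm ap}=h,\qquad h\in\mathcal Y, \tag{27}$$

for $w\in G\mathcal Y$ and a real frequency shift $\lambda$. This takes three steps.

*The radiation component.* The four columns of $e^{-i\vartheta}\mathcal U_{\mathbf a}$ equal $e_1$, $e_2$, $e_3-ke_4$, $e_4$, up to localized $O(\varepsilon)$ terms. Let $\hat P$ be the projector along their span onto the range of $P$. Both $\hat P$ and $\tilde J$ are uniformly bounded in $\|\cdot\|_\eta$. By Eqs. (23) and (26), the equation

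$$(\mathcal A_0+iZ)z+\tilde J\hat P\mathcal Bz=\tilde J\hat P(-ie^{-i\vartheta}h)$$

has a unique solution, with $[z]\le\Lambda\|h\|_{\mathcal Y}$. Uniqueness makes it reversible. Applying $J$ to this equation gives $\hat P(\mathcal AJz+ie^{-i\vartheta}h)=0$. Hence $w_1=e^{i\vartheta}Jz$ satisfies

$$\mathcal E'w_1=h-i\,\mathcal U_{\mathbf a}\mathbf d(t) \tag{28}$$

for some real vector $\mathbf d$. The columns of $\mathcal U_{\mathbf a}$ are uniformly independent on $|y|\le1$, where the weight lies between $\Lambda^{-1}$ and $\Lambda$. Therefore $\|\mathbf d\|_{L^2}\le\Lambda\|h\|_{\mathcal Y}$. By reversibility, $d_{1,3}$ are odd in $t$ and $d_{2,4}$ are even.

*Regularity and localization.* Write $\mathcal E'=\mathcal P_0+\mathcal V_0+\varepsilon\mathcal V_1\partial_x$. The multiplication operators $\mathcal V_{0,1}$ have coefficients $O(e^{-b|y|})$, together with three $x$-derivatives. Put $\mathcal Y_l=e^{\eta_0x}L^2_tH^l_x$. We know that $w_1\in\mathcal Y_1$. So $h_1=\mathcal P_0w_1$ lies in $\mathcal Y_0$, $w_1=Gh_1$, and

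$$(1+\varepsilon\mathcal V_1\partial_xG)h_1=h-i\,\mathcal U_{\mathbf a}\mathbf d-\mathcal V_0Gh_1 . \tag{29}$$

By Eq. (19), $\varepsilon\mathcal V_1\partial_xG$ has norm $O(\varepsilon/\eta_0)\ll1$ on each $\mathcal Y_l$ with $l\le3$, and $G$ gains one derivative. Three applications of Eq. (29) then give $h_1\in\mathcal Y_3$.

Since $|X|\le C/\varepsilon$, we have $\varpi e^{\eta_0x}e^{-b|y|}\le\Lambda$. The terms of Eq. (29) that contain $\mathcal V_{0,1}$ therefore belong to $\mathcal Y$, and $\|h_1\|_{\mathcal Y}\le\Lambda\|h\|_{\mathcal Y}$.

*The neutral modes.* Differentiating the residual with respect to $\mathbf a$ gives, for any real $\mathbf c(t)$,

$$\mathcal E'(\mathcal U_{\mathbf a}\mathbf c)-\lambda u_{\rm ap}=i\,\mathcal U_{\mathbf a}\left[\dot{\mathbf c}-\mathbf V_{\mathbf a}\mathbf c+(0,0,0,\lambda)\right]+\mathcal R_{\mathbf a}\mathbf c . \tag{30}$$

We require the bracket to equal $\mathbf d$, with periodic $\mathbf c$, even $c_{1,3}$, and odd $c_{2,4}$.

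The equations for $(c_1,c_2)$ decouple. A solution with $c_2(0)=0$ has the required parity, and it is periodic if $c_2(T/2)=0$. This condition can be met by the choice of $c_1(0)$. Indeed, as $\varepsilon\to0$, the relevant homogeneous solution tends to a nonzero multiple of $\partial_m(A_0,k_0)$, and

$$\partial_mk_0\big|_{s=\pi/\nu}=-\frac{\pi m}{4(1+m)}\frac{d\nu}{dm}\ne0 .$$

Next, $\dot c_3$ is odd and periodic, so $c_3$ is even and periodic; we take $c_3(0)=0$. Finally, $\lambda$ is fixed by requiring that $\dot c_4$ have zero mean. This gives $\|\mathbf c\|_{H^1}+|\lambda|\le\Lambda\|h\|_{\mathcal Y}$.

By Eqs. (28) and (30), $w=w_1+\mathcal U_{\mathbf a}\mathbf c$ solves Eq. (27) up to the error $\mathcal R_{\mathbf a}\mathbf c$. Its norm is at most $\Lambda e^{-c/\varepsilon}\|h\|_{\mathcal Y}$, so a Neumann series removes it. We obtain a linear solution operator $(w,\lambda)=\mathcal Th$ for Eq. (27), with

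$$\|\mathcal P_0w\|_{\mathcal Y}+|\lambda|\le\Lambda\|h\|_{\mathcal Y}. \tag{31}$$

*The nonlinear equation.* The field $u=e^{i\lambda t}(u_{\rm ap}+w)$, with $(w,\lambda)=\mathcal Th$, solves Eq. (2) if

$$h=-\mathcal R-\mathcal N(\mathcal Th), \tag{32}$$

where $\mathcal N=\mathcal E(u_{\rm ap}+w)-\mathcal E(u_{\rm ap})-\mathcal E'w-\lambda w$. Apart from $\lambda w$, the term $\mathcal N$ consists of cubic monomials with at least two factors $w$ or $\bar w$ and at most one derivative. It preserves reversibility and condition (17).

Since $H^3$ is an algebra and $\varpi\ge1$, Eqs. (20) and (31) give, on the unit ball of $\mathcal Y$,

$$\|\mathcal N(\mathcal Th)-\mathcal N(\mathcal T\tilde h)\|_{\mathcal Y}\le\Lambda\left(\|h\|_{\mathcal Y}+\|\tilde h\|_{\mathcal Y}\right)\|h-\tilde h\|_{\mathcal Y}.$$

On the other hand, $\|\mathcal R\|_{\mathcal Y}\le\Lambda e^{-c/\varepsilon}$, and the factor $e^{-c/\varepsilon}$ outweighs every power of $\Lambda$. Hence Eq. (32) is a contraction on the ball of radius $2\|\mathcal R\|_{\mathcal Y}$.

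After decreasing $c$, its fixed point obeys $|\lambda|+\|\varpi w\|_{C_tH^3}\le e^{-c/\varepsilon}$. The solution $u$ lies in $C_tH^3$, so it is classical. It satisfies Eq. (8) with $\Theta=\Theta_1+\lambda T$. Estimate (9) follows from Eq. (16), the bound on $r$, and $\varpi\ge e^{\varepsilon|x|/4}$. Theorem 1 is proved.

## IV. Stability of the stationary soliton

### A. The soliton and its perturbations

The center of family (5) corresponds to $u=\psi(x)e^{iA^2t}$, where

$$\psi''-A^2\psi+2\psi^3+\varepsilon\left(1-\tfrac52\psi^2\right)\psi'=0 . \tag{33}$$

This is the Duffing-van der Pol equation, whose homoclinic orbit is classical [16]. To construct it, put $\varepsilon n_0Q'$ on the right-hand side and set $\psi=Q+\varepsilon\rho$, with $\rho\perp Q'$. The implicit-function theorem, in $H^2$ with weight $e^{|x|/2}$, gives $\rho$ and $n_0=1-A^2+O(\varepsilon)$. Hence Eq. (33) has a soliton with $A=1+O(\varepsilon)$.

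Write the perturbed field as $e^{iA^2t}(\psi+v_1+iv_2)$. Modes $(v_1,v_2)=(a_1,ia_2)e^{i\sigma t}$ obey

$$\hat L_-a_2=\sigma a_1,\qquad \hat L_+a_1=\sigma a_2, \tag{34}$$

$$\hat L_-=M-\varepsilon\partial_x-2\psi^2+\tfrac52\varepsilon\psi\psi',\qquad \hat L_+a=\hat L_-a-4\psi^2a+\tfrac52\varepsilon\psi(\psi a)' .$$

The weight $e^{\varepsilon x/2}$ removes the convective growth of free waves, so it isolates any instability of the soliton itself [15].

**Theorem 2.** *For sufficiently small $\varepsilon>0$, the entire spectrum of problem (34) in the norm $\|e^{\varepsilon x/2}a\|_{L^2}$ is real.*

### B. The spectrum

After the substitution $a\to e^{-\varepsilon x/2}a$, both $\hat L_\pm$ become $-\partial_x^2+\Omega$, with $\Omega=A^2+\varepsilon^2/4$, plus exponentially localized terms. The first-order ones among them are $O(\varepsilon)$. The essential spectrum is therefore real, and it remains to exclude nonreal eigenvalues. By symmetry, we may take $\mathrm{Re}\,\sigma\ge0$.

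Put $\kappa=\sqrt{\Omega-\sigma}$ and $\kappa_1=\sqrt{\Omega+\sigma}$, with positive real parts. The combinations $a_1\pm a_2$ satisfy integral equations with kernels $e^{-\kappa|x|}/(2\kappa)$ and $e^{-\kappa_1|x|}/(2\kappa_1)$. For large $|\sigma|$, they give

$$|\sigma|^{1/2}\|a\|_\infty+\|a'\|_\infty\le C\left(\|a\|_\infty+\varepsilon\|a'\|_\infty\right).$$

So nonreal eigenvalues are bounded uniformly in small $\varepsilon$.

On the remaining bounded set we use the Evans function $E(\kappa,\varepsilon)$. It is the Wronskian of the two solutions decaying at $-\infty$ and the two decaying at $+\infty$, normalized by their exponential asymptotics. We rely on two standard facts for exponentially localized coefficients [17]:

- The function $E$ continues analytically in $\kappa$ across $\mathrm{Re}\,\kappa=0$, and it depends continuously on $\varepsilon$.
- Its zeros with $\mathrm{Re}\,\kappa>0$ are the eigenvalues, counted with algebraic multiplicity.

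In addition, $E$ is real for real $\kappa$.

At $\varepsilon=0$, Eq. (10) supplies the solutions $(W_1,W_2)e^{\pm\kappa x}$ and $(W_1,-W_2)e^{\pm\kappa_1x}$. Hence

$$E(\kappa,0)=\mathrm{const}\cdot\kappa\kappa_1\left(\frac{\kappa-1}{\kappa+1}\right)^2\left(\frac{\kappa_1-1}{\kappa_1+1}\right)^2 .$$

By Hurwitz's theorem, for small $\varepsilon$ there is one zero near $\kappa=0$, there are four near $\sigma=0$, and there are no others. The single zero is real, since nonreal zeros come in conjugate pairs.

To identify the other four, note that $\hat L_-\psi=\hat L_+\psi'=0$, and consider the system

$$\hat L_-\phi_2=-2\psi'+n_1\phi_1,\qquad \hat L_+\phi_1=-2\psi+n_2\phi_2,\qquad \phi_1\perp Q',\quad \phi_2\perp Q . \tag{35}$$

At $\varepsilon=0$ it is solved by $\phi_1=Q_A$, $\phi_2=xQ$, $n_{1,2}=0$. Since $\int QQ_A=1$ and $\int xQQ'=-1$, the implicit-function theorem continues this solution to small $\varepsilon$, in the same weighted space as $\rho$. The vectors $(\psi',0)$, $(0,\psi)$, $(\phi_1,0)$, $(0,\phi_2)$ then span an invariant subspace of problem (34), with eigenvalues $0,0,\pm\sqrt{n_1n_2}$.

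The operator $\hat L_-$ is symmetric with weight $e^{\varepsilon x}$, and $\hat L_+$ with weight $\exp[\varepsilon\int_0^x(1-\frac52\psi^2)]$. Pairing Eqs. (35) with $\psi$ and $\psi'$ in the respective weights gives

$$n_1=-2\varepsilon+O(\varepsilon^2),\qquad n_2=-\tfrac43\varepsilon+O(\varepsilon^2).$$

Thus $n_1n_2=\frac83\varepsilon^2+O(\varepsilon^3)>0$, which proves Theorem 2. The resulting internal frequency agrees with Eq. (5) at $m=0$.

## V. Conclusion

We have shown that, for weak forcing, the oscillating solitons predicted in Ref. [10] are realized by exact localized solutions of the forced NLSE with the pseudo-SRS term. They persist for all times without absorbers, at any nonresonant modulation depth in a compact subinterval of $(0,1)$, and they are described by Eqs. (5) and (6) up to $O(\varepsilon)$. The convective gain is essential to the construction, as it makes the free operator invertible on every radiation harmonic. The stationary soliton has been shown to have no exponentially growing modes in the convective norm, including modes near the continuum edge, which the moment equations cannot detect.

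The threshold $\varepsilon_0$ has not been evaluated, and the exponent in condition (7) is not optimized. The resonant values of $m$, the stability of the oscillating solitons, and the nonlinear stability of the stationary one remain open.

## References

[1] Y. S. Kivshar and B. A. Malomed, Rev. Mod. Phys. **61**, 763 (1989).

[2] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974).

[3] H. Segur and M. D. Kruskal, Phys. Rev. Lett. **58**, 747 (1987); O. M. L. Gomide, M. Guardia, T. M. Seara, and C. Zeng, *On small breathers of nonlinear Klein-Gordon equations via exponentially small homoclinic splitting*, Invent. Math. (2025).

[4] D. E. Pelinovsky, Y. S. Kivshar, and V. V. Afanasjev, Physica D **116**, 121 (1998); A. Soffer and M. I. Weinstein, Invent. Math. **136**, 9 (1999).

[5] R. S. MacKay and S. Aubry, Nonlinearity **7**, 1623 (1994); C. Blank, M. Chirilus-Bruckner, V. Lescarret, and G. Schneider, Commun. Math. Phys. **302**, 815 (2011).

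[6] I. V. Barashenkov, E. V. Zemlyanaya, and T. C. van Heerden, arXiv:1103.3604.

[7] J. Veenstra *et al.*, *Non-reciprocal breathing solitons*, arXiv:2405.10562.

[8] J. P. Gordon, Opt. Lett. **11**, 662 (1986); B. A. Malomed and R. S. Tasgal, J. Opt. Soc. Am. B **15**, 162 (1998).

[9] E. M. Gromov and B. A. Malomed, J. Plasma Phys. **79**, 1057 (2013).

[10] E. M. Gromov and B. A. Malomed, *Solitons in a forced nonlinear Schrödinger equation with the pseudo-Raman effect*, arXiv:1512.01006.

[11] *Interplay of the pseudo-Raman term and trapping potentials in the nonlinear Schrödinger equation*, arXiv:2002.01812; *Quasi-confined modes produced by the Lugiato-Lefever model with a localized pump and the pseudo-Raman term*, arXiv:2512.00189.

[12] E. M. Gromov and B. A. Malomed, arXiv:2610.13255.

[13] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); R. S. MacKay, in *Energy Localisation and Transfer* (World Scientific, Singapore, 2004); K. U. Kristiansen and C. Wulff, arXiv:1208.4219.

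[14] D. J. Kaup, Phys. Rev. A **42**, 5689 (1990); S.-M. Chang, S. Gustafson, K. Nakanishi, and T.-P. Tsai, SIAM J. Math. Anal. **39**, 1070 (2007); Y. Martel, Probab. Math. Phys. **3**, 839 (2022).

[15] R. L. Pego and M. I. Weinstein, Commun. Math. Phys. **164**, 305 (1994); B. Sandstede and A. Scheel, Physica D **145**, 233 (2000); SIAM J. Appl. Dyn. Syst. **3**, 1 (2004).

[16] J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields* (Springer, New York, 1983).

[17] J. Alexander, R. Gardner, and C. Jones, J. Reine Angew. Math. **410**, 167 (1990); R. A. Gardner and K. Zumbrun, Commun. Pure Appl. Math. **51**, 797 (1998); T. Kapitula and B. Sandstede, Physica D **124**, 58 (1998).
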